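\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem*{Rmks}{Remarks}
\newtheorem{Def}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gbb}{\mathbb{G}}
\newcommand{\Tbb}{\mathbb{T}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Gt}{\overline{G}}
\newcommand{\Kt}{\overline{K}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\alt}{\operatorname{alt}}
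\newcommand{\ob}{\operatorname{ob}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Ad}{\operatorname{Ad}}

\title[Stationary phase for wild Hilbert symbols]{Stationary phase for wild Hilbert symbols and genuine characters of Chevalley groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We evaluate the integral over a $p$-adic polydisc of a product of $n$-th order Hilbert symbols of unit power series, with no restriction on $n$ or $p$. We assume only that the series have unramified coefficients and that the associated logarithmic $2$-form is nondegenerate. In $2d$ variables the integral is exactly $|n|^d$, apart from a sign in one dyadic case. The proof rests on a Darboux theorem for $K_2$.

We apply this to wild covers of simply connected Chevalley groups whose invariant form is nondegenerate modulo $p$. We determine the distribution of the obstruction to lifting a representation of a surface group to the cover. From this we obtain exact identities between genuine characters of the maximal compact subgroup, of all depths, and characters of the finite Chevalley group.
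\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An $n$-fold Brylinski--Deligne (BD) cover \cite{BD01} of a $p$-adic group is much better understood when it is tame ($p\nmid n$) than when it is wild ($p\mid n$). In the tame case the Hilbert symbol of two units is trivial. In the wild case it is not, so integrals that would otherwise be volumes begin to oscillate. Karasiewicz and Takeda \cite{KT26} recently treated split tori. There the phase is bilinear, and the resulting Gauss sum gives the dimension of their pseudo-spherical representations. For a nonabelian group the phase is a product of Hilbert symbols of complicated functions, and no bilinear structure is available.

We show that such nonlinear integrals can be evaluated exactly under a nondegeneracy condition. The answer is the same as for a torus.

Let $F$ be a finite extension of $\Q_p$ containing the $n$-th roots of unity $\mu_n$. Let $\Ocal$ be its ring of integers, $\p$ the maximal ideal, $k$ the residue field and $e$ the absolute ramification index. Let $\Ocal_0\subset\Ocal$ be the ring of Witt vectors of $k$. Normalize the absolute value by $|p|=p^{-[F:\Q_p]}$, and fix a faithful character $\epsilon:\mu_n\to\C^\times$. We call $(F,n)$ \emph{exceptional} if $p=2$, $n$ is even and $e$ is odd.

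\begin{Thm}[Theorem \ref{T:main}]\label{T:intro_main}
Let $u_1,v_1,\dots,u_t,v_t$ be units of $\Ocal_0[[z_1,\dots,z_{2d}]]$. Suppose that the $2$-form $\sum_i\dlog u_i\wedge\dlog v_i$ is nondegenerate at the origin modulo $p$. Then, for the Haar measure of total mass one,
\[
\int_{\p^{2d}}\ \prod_{i=1}^t\epsilon\big((u_i(\xi),v_i(\xi))_n\big)\,d\xi=|n|^d,
\]
unless $(F,n)$ is exceptional, in which case the integral is $\pm|n|^d$.
\end{Thm}

The number of symbols is arbitrary. The field $F$ may be arbitrarily ramified, so the integrand can depend on arbitrarily many digits of $\xi$. Even so, the formula has no error term. This is explained by a Darboux theorem for $K_2$ (Theorem \ref{T:Darboux}). For odd $p$ it says that, after a formal change of variables, the class $\sum_i\{u_i,v_i\}$ becomes
\[
\{1+x_1,1+y_1\}+\dots+\{1+x_d,1+y_d\}
\]
up to terms killed by the Hilbert symbol. For $p=2$ there is one more normal form, and a constant term can contribute a sign.

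Now let $\Gbb$ be an almost simple simply connected Chevalley group of rank at least $2$, and let $\g$ be its Lie algebra over $k$. Let $n$ be a power of $p$, and let $\Kt$ be the preimage of $K=\Gbb(\Ocal)$ in the $n$-fold BD cover attached to a quadratic form $Q$. We assume that $p$ does not divide the determinant of the bilinear form $B_Q$. This allows $p$ to divide the order of the Weyl group; for the basic cover of $E_8$ it allows every $p$.

Consider a homomorphism from a closed surface group of genus $g\geq2$ to $\Gbb(k)$ that fixes no nonzero vector of $\g$. Each of its lifts to $K$ has an obstruction in $\mu_n$ to lifting further to $\Kt$. Theorem \ref{T:lifting} shows that the mean value of $\epsilon$ on these obstructions is $|n|^{(g-1)\dim\Gbb}$, up to sign in the exceptional case. It also treats surfaces with orbifold points.

The Frobenius counting formula turns this into a statement about characters. A semisimple $c\in\Gbb(k)$ has a lift $\tilde c\in\Kt$ of order prime to $p$, unique up to conjugacy. For a genuine irreducible representation $\rho$ of $\Kt$ put
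\begin{equation}\label{E:flat}
\chi_\rho^\flat(c):=|n|^{\frac12\dim\g^c}\,\chi_\rho(\tilde c).
\end{equation}

\begin{Thm}[Theorem \ref{T:Frobenius}]
Suppose that $(F,n)$ is not exceptional, and that the semisimple elements $c_1,\dots,c_s\in\Gbb(k)$ are generic in genus $g$ (Definition \ref{D:generic}). Then
\[
\sum_{\rho}\frac{\chi_\rho^\flat(c_1)\cdots\chi_\rho^\flat(c_s)}{\chi_\rho^\flat(1)^{2g-2+s}}
=\sum_{\pi\in\Irr(\Gbb(k))}\frac{\chi_\pi(c_1)\cdots\chi_\pi(c_s)}{\chi_\pi(1)^{2g-2+s}},
\]
where $\rho$ runs over the genuine irreducible representations of $\Kt$ up to any sufficiently large level.
\end{Thm}

Some individual characters can be extracted from these sums. Fix regular elements of a split torus and of a Coxeter torus of $\Gbb(k)$. Corollary \ref{C:characters} matches the $\rho$ and the $\pi$ whose characters vanish at neither element, in such a way that $\chi_\rho^\flat=\chi_\pi$ on all semisimple classes. The trivial representation corresponds to a genuine representation of dimension $|n|^{-\frac12\dim\Gbb}$.

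The closest earlier work is as follows. For a torus with $p\nmid\det B_Q$, Theorem \ref{T:intro_main} amounts to the dimension formula of \cite{KT26}, and the case of a single symbol $(1+x,1+y)_n$ is an input to our proof. Bright and Newton \cite{BN23} showed that the refined Swan conductor of a wild Brauer class controls its variation on small discs, and they gave conditions under which all values are attained. For the classes considered here we find how often each value occurs. Savin \cite{S12} and Karasiewicz--Takeda \cite{KT25} proved a finite Shimura correspondence for simply-laced double covers by constructing a minimal genuine representation of $\Kt$. Our character identities are of the kind such a correspondence predicts, but they apply in higher degree and require no construction of representations. The $K_2$-invariant of a surface group representation and its relation to Goldman's symplectic form \cite{G84} appear in \cite{FG06,P21}. Our proof of the Darboux theorem is modeled on the formal version of Moser's method \cite{M65}, and it uses Dennis--Stein symbols in the manner of \cite{MS78}. Combining generic conjugacy classes with the Frobenius formula follows the practice of \cite{HRV08}.

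We do not prove the Borel--Casselman theorem proposed in \cite{KT26,KT25}. Our method also gives no character values at elements whose order is infinite or divisible by $p$.

Section \ref{S:Prelim} collects background on Hilbert symbols, $K_2$ and covers. Section \ref{S:Main} states the main theorem. Section \ref{S:Darboux} proves the Darboux theorem, and Section \ref{S:Proof} deduces the main theorem from it. Sections \ref{S:Lifting} and \ref{S:Characters} contain the applications to covers.

\section{Preliminaries}\label{S:Prelim}

We keep the notation of the introduction. Let $q=|k|$, let $F_0$ be the fraction field of $\Ocal_0$, and let $p^\ell$ be the exact power of $p$ dividing $n$. Thus $|n|=q^{-e\ell}$. Put $U^j=1+\p^j$. Compact groups carry the Haar measure of total mass one.

\subsection{The Hilbert symbol on units}

The prime-to-$p$ part of the Hilbert symbol is a power of the tame symbol. So $(u,v)_n\in\mu_{p^\ell}$ for $u,v\in\Ocal^\times$. Following \cite{KT26}, let $R\subset\Ocal^\times$ be the radical of the restriction of the symbol to $\Ocal^\times$.

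\begin{Lem}\label{L:torus}
$\displaystyle\int_{U^1}\int_{U^1}\epsilon((u,v)_n)\,dv\,du=|n|$.
\end{Lem}

\begin{proof}
The group $\Ocal^\times/\Ocal^{\times n}$ has order $n/|n|$, and $R/\Ocal^{\times n}$ has order $n$ by \cite[\S2.1]{KT26}. The roots of unity of order prime to $p$ lie in $R$. Hence $[U^1:U^1\cap R]=|n|^{-1}$, and the inner integral is the characteristic function of $U^1\cap R$.
\end{proof}

\begin{Lem}\label{L:constants}
Let $u,v\in\Ocal_0^\times$. Then $(u,v)_n=\pm1$, and $(u,v)_n=1$ if $(F,n)$ is not exceptional.
\end{Lem}

\begin{proof}
We may assume $n=p^\ell>1$. The restriction of $(-,-)_n$ to $F_0^\times$ is a continuous Steinberg symbol. By Moore's theorem \cite[Appendix]{Mi71} it factors through the norm residue symbol of $F_0$, whose values are the roots of unity of $F_0$. It is therefore trivial if $p$ is odd. If $p=2$, it is either trivial or the quadratic Hilbert symbol of $F_0$.

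Suppose $p=2$ and $e$ is even. Choose $w\in\Ocal_0^\times$ with $N_{F_0/\Q_2}(w)=-1$. The quadratic symbol of $F_0$ takes the value $-1$ on $(-1,w)$. On the other hand $N_{F/\Q_2}(w)=(-1)^e=1$, so the Artin symbol of $w$ over $F$ fixes every root of unity. Thus $(-1,w)_n=1$, and the restriction is trivial.
\end{proof}

\subsection{$K_2$ of a power series ring}

We write $K_2$ additively. For the following facts see \cite[III.5.10, III.5.11]{W13}. The group $K_2$ of a commutative local ring is generated by the Steinberg symbols $\{u,v\}$ of units. Whenever $1-ab$ is a unit there is a Dennis--Stein symbol $\la a,b\ra$, natural in the ring. It equals $\{1-ab,b\}$ if $b$ is a unit, and
\begin{align}
\la a,b\ra&=-\la b,a\ra,\tag{D1}\\
\la a,b\ra+\la a,c\ra&=\la a,b+c-abc\ra,\tag{D2}\\
\la a,bc\ra&=\la ab,c\ra+\la ac,b\ra.\tag{D3}
\end{align}

Let
\[
A=\Ocal_0[[z_1,\dots,z_{2d}]],\qquad I=(z_1,\dots,z_{2d}),
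\]
and let $L$ be the fraction field of $A$. For $u\in L$ put $du=\sum_i(\partial u/\partial z_i)\,dz_i$. By Matsumoto's theorem, the rule $\{u,v\}\mapsto \frac{du}{u}\wedge\frac{dv}{v}$ defines a homomorphism on $K_2(L)$. It induces
\begin{equation}\label{E:dlog}
\dlog:K_2(A)\to\bigoplus_{i<j}A\,dz_i\wedge dz_j,\qquad \la a,b\ra\mapsto-\frac{da\wedge db}{1-ab}.
\end{equation}

A point $\xi\in\p^{2d}$ defines a ring homomorphism $A\to F$. For $\kappa\in K_2(A)$ we write $\kappa(\xi)\in K_2(F)$ for its image and $(\kappa(\xi))_n$ for the Hilbert symbol of this image. Since $\kappa$ is a sum of symbols of units, $\xi\mapsto(\kappa(\xi))_n$ is a locally constant function with values in $\mu_{p^\ell}$. We also regard $\kappa(0)$ as an element of $K_2(\Ocal_0)$, and hence of $K_2(A)$.

\subsection{Covers of Chevalley groups}\label{SS:covers}

Let $\Gbb$ be an almost simple simply connected Chevalley group of rank at least $2$. Let $\Tbb$ be a split maximal torus with cocharacter lattice $Y$. Let $Q$ be a Weyl-invariant integral quadratic form on $Y$, with bilinear form $B_Q$.

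For a local ring $S$, the Steinberg group $\St(S)$ maps onto $\Gbb(S)$. By a theorem of Stein \cite{St73}, the kernel is generated by the elements
\[
c_\alpha(u,v)=\tilde h_\alpha(u)\tilde h_\alpha(v)\tilde h_\alpha(uv)^{-1},
\]
where $\alpha$ is a root and $u,v\in S^\times$. If $S$ is an infinite field, then $\St(S)$ is the universal central extension of $\Gbb(S)$, and
\begin{equation}\label{E:comm}
[\tilde h_\alpha(u),\tilde h_\alpha(v)]=c_\alpha(v,u^2)^{-1};
\end{equation}
see \cite[\S\S6--7]{St68}. The BD cover $\Gt$ of $\Gbb(F)$ is the pushout of $\St(F)$ along $c_\alpha(u,v)\mapsto(u,v)_n^{Q(\alpha^\vee)}$; see \cite{Ma69,BD01}.

The form $B_Q$ extends to an invariant symmetric form $B$ on the Chevalley Lie algebra over $\Z$. On root vectors with $[e_\alpha,e_{-\alpha}]=\alpha^\vee$ it is given by $B(e_\alpha,e_{-\alpha})=Q(\alpha^\vee)$. In Sections \ref{S:Lifting} and \ref{S:Characters} we assume
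\begin{equation}\label{E:hyp}
n=p^\ell>1\qquad\text{and}\qquad p\nmid\det B_Q.
\end{equation}
The first condition is harmless, since the prime-to-$p$ part of a cover splits over $K$. Because $B_Q(\alpha^\vee,y)=Q(\alpha^\vee)\alpha(y)$, the determinant of $B_Q$ is the determinant of the Cartan matrix times $\prod_{\alpha\text{ simple}}Q(\alpha^\vee)$. So the second condition implies that $B$ is nondegenerate on $\g$. When $Q$ is $1$ on short coroots, it excludes exactly the following cases: $p\mid r$ in type $A_{r-1}$; $p=2$ in types $B$, $C$, $D$, $E_7$, $F_4$; and $p=3$ in types $E_6$, $G_2$.

\section{Main Theorem}\label{S:Main}

\begin{Def}
A class $\kappa\in K_2(A)$ is \emph{symplectic} if $\dlog\kappa$ is nondegenerate modulo the maximal ideal of $A$. For any $\kappa\in K_2(A)$ we set
\[
J(\kappa):=\int_{\p^{2d}}\epsilon\big((\kappa(\xi))_n\big)\,d\xi.
\]
\end{Def}

\begin{Thm}\label{T:main}
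Let $\kappa\in K_2(A)$ be symplectic. If $(F,n)$ is not exceptional, then $J(\kappa)=|n|^d$. If $(F,n)$ is exceptional, then $J(\kappa)=\pm|n|^d$.
\end{Thm}

The sign is determined in \eqref{E:sign}. Before giving the proof we record a global form of the theorem.

\begin{Cor}\label{C:scheme}
Suppose $(F,n)$ is not exceptional. Let $X$ be a smooth $\Ocal_0$-scheme of finite type and relative dimension $2d$. Let $\kappa$ be a section over $X$ of the Zariski sheaf associated with $K_2$, such that $\dlog\kappa$ is nondegenerate at every point of $X(k)$. Give $X(\Ocal)$ its canonical measure. Then for every character $\lambda$ of $\mu_n$, of order $n'$,
\[
\int_{X(\Ocal)}\lambda\big((\kappa(\xi))_n\big)\,d\xi=|n'|^d\,\frac{|X(k)|}{q^{2d}}.
\]
\end{Cor}

\begin{proof}
The completed local ring at a point of $X(k)$ is isomorphic to $A$. The corresponding residue disc is $\p^{2d}$, with Haar measure of mass $q^{-2d}$. Moreover $\lambda\circ(-,-)_n=\epsilon'\circ(-,-)_{n'}$ for a faithful character $\epsilon'$ of $\mu_{n'}$, and $(F,n')$ is not exceptional. Apply Theorem \ref{T:main} to each disc.
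\end{proof}

\begin{Rmks}\leavevmode
\begin{enumerate}[label=(\arabic*), leftmargin=*]
\item By Fourier inversion the corollary determines the distribution of $(\kappa(\xi))_n$. For example, when $n=p$ the value $1$ has density $(1+(p-1)|p|^d)/p$, and every other value has density $(1-|p|^d)/p$.

\item Take a cover of a split torus $\Tbb$ of rank $r$ with $p\nmid\det B_Q$. Let $X=\Tbb\times\Tbb$ and let $\kappa$ be the commutator. The mean value of $\epsilon$ on commutators is the inverse of the index of the center in the cover of $\Tbb(\Ocal)$. So the genuine irreducible representations of this group have dimension $|n|^{-r/2}$, as in \cite{KT26}.

\item The theorem fails if $\Ocal_0$ is replaced by $\Ocal$. Let $n=p$, suppose $e^*:=pe/(p-1)>p$, and let $\varpi$ be a uniformizer. Consider $\{1+x,1+y\}+\la-\varpi^{e^*-p-1}x,\varpi\ra$. Integration over $y$ confines $1+x$ to $U^1\cap R=(U^1)^pU^{e^*}$, which lies in $U^p$ and maps onto $U^p/U^{p+1}$. The second symbol is $(1+\varpi^{e^*-p}x,\varpi)_p$, a nontrivial character of this quotient. So the integral is $0$.
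\end{enumerate}
\end{Rmks}

\section{A Darboux theorem for $K_2$}\label{S:Darboux}

In this section $\ell\geq1$, and we work in the group $\Kcal:=K_2(A)/p^\ell K_2(A)$. Both $J(\kappa)$ and the property of being symplectic depend only on the image of $\kappa$ in $\Kcal$. A \emph{change of coordinates} is an $\Ocal_0$-algebra automorphism of $A$ that preserves $I$.

\subsection{The filtration by order of vanishing}

For $r\geq1$ let $\Kcal^r\subset\Kcal$ be the subgroup generated by the symbols
\[
\la a,b\ra,\qquad a\in I^i,\quad b\in I^j,\quad i,j\geq0,\quad i+j\geq r.
\]
These subgroups are preserved by changes of coordinates.

\begin{Lem}\label{L:calculus}
Let $a\in I^i$ and $c\in I^j$, with $r=i+j\geq1$.
\begin{enumerate}[label=(\alph*), leftmargin=*]
\item If $b\in A$ and $ab\in I$, then $\la a,b+c\ra\equiv\la a,b\ra+\la a,c\ra\pmod{\Kcal^{r+1}}$.
\item If $f\in I^r$ and $w\in\Ocal_0$, then $\la f,w\ra\in\Kcal^{r+1}$.
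\item If $w\in\Ocal_0$, then $\la a,wc\ra\equiv\la wa,c\ra\pmod{\Kcal^{r+1}}$.
\end{enumerate}
By \textup{(D1)}, the analogue of \textup{(a)} holds in the first variable.
\end{Lem}

\begin{proof}
(a) Put $c'=c/(1-ab)$ and $c''=(c'-c)/(1-ac)$. Two applications of (D2) give
\[
\la a,b+c\ra=\la a,b\ra+\la a,c'\ra=\la a,b\ra+\la a,c\ra+\la a,c''\ra.
\]
Since $c'-c=abc'\in I^{j+1}$, the last term lies in $\Kcal^{r+1}$.

(b) By (a), the map $w\mapsto\la f,w\ra$ is an additive homomorphism $\Ocal_0\to\Kcal^r/\Kcal^{r+1}$. It factors through $\Ocal_0/p^\ell\Ocal_0$, which is additively generated by the $(q-1)$-st roots of unity. For such a root $t$, the symbol $\la f,t\ra=\{1-ft,t\}$ is killed by $q-1$, so it vanishes in $\Kcal$.

(c) By (D3) the difference is $\la ac,w\ra$, and (b) applies.
\end{proof}

\begin{Lem}\label{L:graded}
For every $\kappa\in\Kcal$ we have $\kappa-\kappa(0)\in\Kcal^2$. For $r\geq2$, every element of $\Kcal^r$ is congruent modulo $\Kcal^{r+1}$ to a sum $\sum_i\la a_i,z_i\ra$ with $a_i\in I^{r-1}$.
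\end{Lem}

\begin{proof}
Every unit of $A$ is a constant times an element $u\in1+I$. For any unit $v$ we have $\{u,v\}=\la(1-u)/v,v\ra\in\Kcal^1$. Hence $\kappa-\kappa(0)\in\Kcal^1$. By (D1), the group $\Kcal^1$ is generated by the $\la a,b\ra$ with $a\in I$ and $b\in A$. By Lemma \ref{L:calculus}(a) and (b),
\[
\la a,b\ra\equiv\la a,b(0)\ra+\la a,b-b(0)\ra\equiv0\pmod{\Kcal^2}.
\]
So $\Kcal^1=\Kcal^2$.

Now consider $\la a,b\ra$ with $a\in I^i$, $b\in I^j$ and $i+j=r$. By Lemma \ref{L:calculus}(a) we may assume that $b=w\,z_{i_1}\cdots z_{i_j}$ with $w\in\Ocal_0$. Repeated use of (D3) gives
\[
\la a,b\ra=\la az_{i_1}\cdots z_{i_j},w\ra+\sum_{t=1}^j\la ab/z_{i_t},z_{i_t}\ra.
\]
The first term lies in $\Kcal^{r+1}$ by Lemma \ref{L:calculus}(b). The others have the required form, and they can be collected by additivity in the first variable.
\end{proof}

\subsection{Leading tensors}

Let $V=I/I^2$, a free $\Ocal_0$-module of rank $2d$. By the two lemmas, $a\otimes b\mapsto\la a,b\ra$ defines a surjection
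\[
\gamma:V\otimes_{\Ocal_0}V\longrightarrow\Kcal^2/\Kcal^3.
\]
By (D1) it kills every tensor $a\otimes b+b\otimes a$. It therefore kills every symmetric tensor whose diagonal coefficients lie in $2\Ocal_0$.

\begin{Def}
A \emph{leading tensor} of $\kappa\in\Kcal^2$ is any $\beta\in V\otimes V$ with $\gamma(\beta)=\kappa+\Kcal^3$. We write $\alt\beta$ for its image in $\bigwedge^2V$. When $p=2$ we write $\bar\beta$ for its image in $\operatorname{Sym}^2(V/2V)$.
\end{Def}

By \eqref{E:dlog}, the $\dlog$ of a generator of $\Kcal^3$ vanishes at the origin. So the value of $\dlog\kappa$ at the origin is $-\alt\beta$ modulo $p^\ell$. Thus $\kappa$ is symplectic if and only if $\alt\beta$ is unimodular.

When $p=2$, the element $\bar\beta$ is a quadratic form on the dual of $V/2V$, and its polar form is the reduction of $\alt\beta$. There are two nondegenerate quadratic forms of dimension $2d>0$ over $k$, up to isometry. One is split. The other is the sum of a split form and the norm form of the quadratic extension of $k$.

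\subsection{The normal form}

\begin{Thm}\label{T:Darboux}
Let $\kappa,\kappa'\in\Kcal^2$ be symplectic, with leading tensors $\beta,\beta'$. If $p=2$, assume that $\bar\beta$ and $\bar\beta'$ are isometric. Then for every $r\geq3$ there is a change of coordinates $\theta$ such that
\[
\theta\kappa'\equiv\kappa\pmod{\Kcal^r}.
\]
\end{Thm}

\begin{proof}
We first treat $r=3$. Any two unimodular alternating forms of rank $2d$ over $\Ocal_0$ are isomorphic. So after applying a linear change of coordinates to $\kappa'$ we have $\alt\beta'=\alt\beta$. If $p=2$, an isometry from $\bar\beta'$ to $\bar\beta$ now lies in $\mathrm{Sp}_{2d}(k)$, and it lifts to $\mathrm{Sp}_{2d}(\Ocal_0)$. So we may also assume $\bar\beta'=\bar\beta$. For every $p$, the tensor $\beta-\beta'$ is then symmetric with diagonal coefficients in $2\Ocal_0$. Hence $\kappa'\equiv\kappa\pmod{\Kcal^3}$.

Now suppose that $\kappa'\equiv\kappa\pmod{\Kcal^r}$ with $r\geq3$. Choose coordinates $x_1,y_1,\dots,x_d,y_d$ such that $\alt\beta=\sum_ix_i\wedge y_i$. Then
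\begin{equation}\label{E:shape}
\kappa'=\sum_i\la x_i,y_i\ra+\sum_z\la w_zz,z\ra+\eta,
\end{equation}
where $z$ runs over these coordinates, $w_z\in\Ocal_0$ and $\eta\in\Kcal^3$. By Lemma \ref{L:graded} and (D1), there are $f_i,g_i\in I^{r-1}$ with
\[
\kappa-\kappa'\equiv\sum_i\big(\la f_i,y_i\ra+\la x_i,g_i\ra\big)\pmod{\Kcal^{r+1}}.
\]
Let $\theta$ be the change of coordinates $x_i\mapsto x_i+f_i$, $y_i\mapsto y_i+g_i$.

For $a\in I^i$ we have $\theta a-a\in I^{i+r-2}$. Let also $b\in I^j$, with $i+j\geq2$. Lemma \ref{L:calculus}(a) gives
\begin{equation}\label{E:variation}
\theta\la a,b\ra-\la a,b\ra\equiv\la\theta a-a,b\ra+\la a,\theta b-b\ra\pmod{\Kcal^{i+j+r-1}}.
\end{equation}
Here the cross term $\la\theta a-a,\theta b-b\ra$ can be dropped because $2(r-2)\geq r-1$.

We apply \eqref{E:variation} to the three parts of \eqref{E:shape}, working modulo $\Kcal^{r+1}$. If $i+j\geq3$, the right side of \eqref{E:variation} lies in $\Kcal^{r+1}$, so $\eta$ is unchanged. Writing $v=\theta z-z$, the term $\la w_zz,z\ra$ changes by $\la w_zv,z\ra+\la w_zz,v\ra$. This vanishes by Lemma \ref{L:calculus}(c) and (D1). Finally $\la x_i,y_i\ra$ changes by $\la f_i,y_i\ra+\la x_i,g_i\ra$. Therefore $\theta\kappa'\equiv\kappa\pmod{\Kcal^{r+1}}$, and the theorem follows by induction.
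\end{proof}

\section{Proof of the main theorem}\label{S:Proof}

If $\ell=0$, the integrand is $1$ and $|n|=1$. So assume $\ell\geq1$.

\subsection{Reduction to normal forms}

\begin{Prop}\label{P:invariance}
Under the hypotheses of Theorem \ref{T:Darboux}, $J(\kappa)=J(\kappa')$.
\end{Prop}

\begin{proof}
Choose $r\geq3$ with $U^r\subset F^{\times n}$. Let $\la a,b\ra$ be a generator of $\Kcal^r$ and let $\xi\in\p^{2d}$. If $b(\xi)=0$, then $\la a,b\ra(\xi)=0$ by (D2). Otherwise $\la a,b\ra(\xi)=\{1-a(\xi)b(\xi),b(\xi)\}$, and the first entry lies in $U^r$. So $\Kcal^r$ does not affect the integrand.

A change of coordinates permutes $(\p/\p^m)^{2d}$ for every $m$, so it preserves the measure on $\p^{2d}$. Now apply Theorem \ref{T:Darboux}.
\end{proof}

For classes in disjoint sets of variables we write $\kappa_1\boxplus\kappa_2$ for their sum in the ring of all the variables. Leading tensors add, and $J(\kappa_1\boxplus\kappa_2)=J(\kappa_1)J(\kappa_2)$.

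\subsection{The split class}

Let $\kappa_+=\{1+x,1+y\}$. With $a=-x/(1+y)$, Lemma \ref{L:calculus}(a) gives
\[
\kappa_+=\la a,1+y\ra\equiv\la a,1\ra+\la a,y\ra\equiv\la-x,y\ra\pmod{\Kcal^3},
\]
since $\la a,1\ra=\{1-a,1\}=0$. So $\kappa_+$ has leading tensor $-x\otimes y$, whose quadratic form is split when $p=2$. By Lemma \ref{L:torus},
\begin{equation}\label{E:plus}
J(\kappa_+)=|n|.
\end{equation}

\subsection{The nonsplit class}

\begin{Lem}\label{L:minus}
Let $p=2$. There is a symplectic class $\kappa_-\in\Kcal^2$ in two variables which has a leading tensor with nonsplit quadratic form and satisfies $J(\kappa_-)=(-1)^{e\ell}|n|$.
\end{Lem}

\begin{proof}
Identify the $\Ocal_0$-span of the two coordinates with the ring of integers of the unramified quadratic extension of $F_0$. The group $C$ of $(q+1)$-st roots of unity in this ring acts on $A$ by linear changes of coordinates. The dual of $V/2V$ is a line over the quadratic extension of $k$, and $C$ preserves a norm form on it.

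Take any class in $\Kcal^2$ with a leading tensor that gives this norm form. Let $\kappa_-$ be its average over $C$, which makes sense because $q+1$ is odd. Then $\kappa_-$ is $C$-invariant. It has a leading tensor that gives the same quadratic form, so it is symplectic.

The sum of two copies of the norm form is split. Proposition \ref{P:invariance} and \eqref{E:plus} therefore give
\[
J(\kappa_-)^2=J(\kappa_-\boxplus\kappa_-)=J(\kappa_+\boxplus\kappa_+)=|n|^2.
\]
Write $J(\kappa_-)=\delta q^{-e\ell}$ with $\delta=\pm1$. For large $m$,
\[
\delta\,q^{2(m-1)-e\ell}=\sum_{\xi\in(\p/\p^m)^2}\epsilon\big((\kappa_-(\xi))_n\big).
\]
The summand is $C$-invariant and equals $1$ at $\xi=0$. The group $C$ acts freely on the other points, because $t-1$ is a unit for $1\neq t\in C$. So the sum is congruent to $1$ modulo $q+1$ in the ring of algebraic integers, and hence in $\Z$. As $q\equiv-1$ modulo $q+1$ and $q+1\geq3$, we get $\delta=(-1)^{e\ell}$.
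\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Lemma \ref{L:graded}, the class $\kappa-\kappa(0)$ lies in $\Kcal^2$. It is symplectic; let $\beta$ be a leading tensor. Put $a=1$ if $p=2$ and $\bar\beta$ is nonsplit, and put $a=0$ otherwise. Proposition \ref{P:invariance} compares $\kappa-\kappa(0)$ with the sum of $d-a$ copies of $\kappa_+$ and $a$ copies of $\kappa_-$. By \eqref{E:plus} and Lemma \ref{L:minus},
\begin{equation}\label{E:sign}
J(\kappa)=\epsilon\big((\kappa(0))_n\big)\,(-1)^{ae\ell}\,|n|^d.
\end{equation}
The class $\kappa(0)$ is a sum of symbols of units of $\Ocal_0$. So the first factor is $\pm1$ by Lemma \ref{L:constants}. If $(F,n)$ is not exceptional, the first factor is $1$ and $ae\ell$ is even.
\end{proof}

\section{Lifting representations of surface groups}\label{S:Lifting}

From now on we use the notation of Subsection \ref{SS:covers} and assume \eqref{E:hyp}. Let $K_m\subset K$ be the principal congruence subgroup of level $\p^m$. Fix an open normal subgroup of $\Kt$ that meets $\mu_n$ trivially. For all large $m$, its intersection $K_m^*$ with the preimage of $K_m$ maps isomorphically onto $K_m$. We consider only such $m$. Then $\Kt/K_m^*$ is a central extension of $K/K_m$ by $\mu_n$, and every irreducible smooth representation of $\Kt$ factors through one of these finite groups.

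\subsection{The obstruction}

Let $g,s\geq0$ with $2g-2+s>0$. Let $\nu\geq4$ be prime to $p$, and put
\[
\Gamma=\Big\la a_1,b_1,\dots,a_g,b_g,t_1,\dots,t_s\ \Big|\ t_j^\nu=1,\ \prod_i[a_i,b_i]\prod_jt_j=1\Big\ra.
\]
This is a cocompact Fuchsian group without $p$-torsion.

Consider a central extension of a group $H$ by a uniquely $\nu$-divisible abelian group $C$, and a homomorphism $\phi:\Gamma\to H$. Choose arbitrary lifts $\tilde a_i,\tilde b_i$ of $\phi(a_i),\phi(b_i)$. Let $\tilde t_j$ be the unique lift of $\phi(t_j)$ with $\tilde t_j^{\,\nu}=1$. We set
\[
\ob(\phi):=\prod_i[\tilde a_i,\tilde b_i]\prod_j\tilde t_j\in C.
\]
This element is unchanged when $\phi$ is conjugated, and it is trivial exactly when $\phi$ lifts to the extension. Taking $H=\Gamma$, we get an injective homomorphism $\ob:H^2(\Gamma,C)\to C$ that is natural in $C$.

The group $\Gamma$ is an orientable Poincar\'e duality group of dimension $2$ over $k$ \cite[\S9]{B81}. So for any $\bar\phi:\Gamma\to\Gbb(k)$ the pairings
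\begin{equation}\label{E:PD}
H^i(\Gamma,\g)\times H^{2-i}(\Gamma,\g)\to k,\qquad(u,v)\mapsto\ob\big(B(u\cup v)\big)
\end{equation}
are perfect.

Suppose that $\bar\phi$ fixes no nonzero vector of $\g$. Then $H^0(\Gamma,\g)$ and $H^2(\Gamma,\g)$ vanish. By the Euler characteristic formula \cite{We64}, the space $H^1(\Gamma,\g)$ has dimension
\begin{equation}\label{E:dim}
2d=(2g-2+s)\dim\Gbb-\sum_{j=1}^s\dim\g^{\bar\phi(t_j)}.
\end{equation}
This number is even, because each $\g^{\bar\phi(t_j)}$ has even codimension.

Deformation theory \cite{Maz89,T96} now provides a universal deformation
\[
\phi:\Gamma\to\Gbb(A),\qquad A=\Ocal_0[[z_1,\dots,z_{2d}]].
\]
Write $\phi_\xi:\Gamma\to K$ for its specialization at $\xi\in\p^{2d}$. The lifts of $\bar\phi$ to $K/K_m$ are the $K_1/K_m$-conjugates of the reductions of the $\phi_\xi$. They are parametrized bijectively by
\begin{equation}\label{E:lifts}
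K_1/K_m\times(\p/\p^m)^{2d}.
\end{equation}

\subsection{The $K_2$-class of the universal deformation}

The next proposition is an integral version of the relation between $K_2$ and Goldman's form; compare \cite{FG06,P21}. We include a proof because the normalization matters at small primes.

\begin{Prop}\label{P:class}
There is a symplectic class $\kappa\in K_2(A)$ such that $(\kappa(\xi))_n=\ob(\phi_\xi)^\nu$ for all $\xi\in\p^{2d}$, where the obstruction is taken for $\Kt\to K$.
\end{Prop}

\begin{proof}
Choose arbitrary lifts $\hat a_i,\hat b_i,\hat t_j\in\St(A)$ of the images of the generators under $\phi$. The element
\[
\zeta=\Big(\prod_i[\hat a_i,\hat b_i]\prod_j\hat t_j\Big)^{\nu}\prod_j\hat t_j^{\,-\nu}
\]
lies in the kernel of $\St(A)\to\Gbb(A)$. By Stein's theorem it is a product of elements $c_\alpha(u,v)^{\pm1}$ with $u,v\in A^\times$. Let $\kappa\in K_2(A)$ be the corresponding sum of the classes $\pm Q(\alpha^\vee)\{u,v\}$.

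Under the map $\St(A)\to\St(F)\to\Gt$ given by $\xi$, the element $\zeta$ goes to $(\kappa(\xi))_n$. It also goes to $\ob(\phi_\xi)^\nu$, since the expression defining $\zeta$ is unchanged when the lifts are multiplied by central elements. It remains to show that $\kappa$ is symplectic.

Let $\bar L$ be an algebraic closure of $L$. The derivations $\partial_i=\partial/\partial z_i$ extend to $\bar L$. The maps $\vartheta_i(h)=(\partial_ih)h^{-1}$ are $1$-cocycles on $\Gbb(\bar L)$ with values in its Lie algebra. Their cup products give a $2$-cocycle
\[
\omega(h,h')=\frac12\sum_{i,j}B\big(\vartheta_i(h),\Ad(h)\vartheta_j(h')\big)\,dz_i\wedge dz_j.
\]
Let $E$ be the resulting central extension of $\Gbb(\bar L)$ by $\bigoplus_{i<j}\bar L\,dz_i\wedge dz_j$. By universality there is a homomorphism $\St(\bar L)\to E$ over $\Gbb(\bar L)$.

The commutator in $E$ of lifts of $\alpha^\vee(u)$ and $\alpha^\vee(v)$ is
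\[
\omega(\alpha^\vee(u),\alpha^\vee(v))-\omega(\alpha^\vee(v),\alpha^\vee(u))=2Q(\alpha^\vee)\,\dlog u\wedge\dlog v.
\]
By \eqref{E:comm}, the element $c_\alpha(v,u^2)$ therefore maps to $Q(\alpha^\vee)\dlog v\wedge\dlog u^2$. Every element of $\bar L$ is a square, so $\zeta$ maps to $\dlog\kappa$.

As before, $\zeta$ also maps to $\nu\ob(\phi^*\omega)$. The pairing $B(u\cup v)$ is skew-symmetric on $H^1$, so
\[
\dlog\kappa=\nu\sum_{i<j}\ob\big(B(\phi^*\vartheta_i\cup\phi^*\vartheta_j)\big)\,dz_i\wedge dz_j.
\]
The cocycles $\phi^*\vartheta_i$ have coefficients in $A$. Their reductions modulo the maximal ideal form a basis of $H^1(\Gamma,\g)$, which is the tangent space of the deformation functor. So the reduction of $\dlog\kappa$ is $\nu$ times the pairing \eqref{E:PD} on $H^1(\Gamma,\g)$, and it is nondegenerate.
\end{proof}

\begin{Thm}\label{T:lifting}
Let $\bar\phi:\Gamma\to\Gbb(k)$ fix no nonzero vector of $\g$, and define $d$ by \eqref{E:dim}. Let $\psi$ run over the lifts of $\bar\phi$ to $K/K_m$, and let $\ob(\psi)\in\mu_n$ be the obstruction to lifting $\psi$ to $\Kt/K_m^*$. The mean value of $\epsilon(\ob(\psi))$ is $|n|^d$ if $(F,n)$ is not exceptional, and $\pm|n|^d$ if it is.
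\end{Thm}

\begin{proof}
By \eqref{E:lifts} and conjugation invariance, the mean value is the integral of $\epsilon(\ob(\phi_\xi))$ over $\p^{2d}$. Since $\nu$ is prime to $n$, we can write $\epsilon=(\epsilon')^\nu$ with $\epsilon'$ faithful. Apply Proposition \ref{P:class}, and then Theorem \ref{T:main} with $\epsilon'$ in place of $\epsilon$.
\end{proof}

Applying the theorem to the divisors of $n$ gives the whole distribution in the non-exceptional case. For instance, if $n=p$ is odd, the proportion of the $\psi$ that lift to the cover is exactly $(1+(p-1)|p|^d)/p$.

\section{Genuine characters}\label{S:Characters}

In this section we also assume that $(F,n)$ is not exceptional. The kernel of $\Kt\to\Gbb(k)$ is a pro-$p$ group. By the Schur--Zassenhaus theorem, a semisimple $c\in\Gbb(k)$ therefore has a lift $\tilde c\in\Kt$ of order prime to $p$, unique up to conjugacy. So \eqref{E:flat} is well defined.

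\subsection{An identity of character sums}

\begin{Def}\label{D:generic}
Let $2g-2+s>0$, and let $c_1,\dots,c_s\in\Gbb(k)$ be semisimple. Choose $\nu$ divisible by their orders. The tuple $(c_j)$ is \emph{generic in genus $g$} if no homomorphism $\Gamma\to\Gbb(k)$ that sends each $t_j$ to a conjugate of $c_j$ fixes a nonzero vector of $\g$.
\end{Def}

\begin{Thm}\label{T:Frobenius}
If $(c_1,\dots,c_s)$ is generic in genus $g$, then
\[
\sum_{\rho\in\Irr_\epsilon(\Kt/K_m^*)}\frac{\chi_\rho^\flat(c_1)\cdots\chi_\rho^\flat(c_s)}{\chi_\rho^\flat(1)^{2g-2+s}}
=\sum_{\pi\in\Irr(\Gbb(k))}\frac{\chi_\pi(c_1)\cdots\chi_\pi(c_s)}{\chi_\pi(1)^{2g-2+s}},
\]
where $\Irr_\epsilon$ denotes the irreducible representations on which $\mu_n$ acts by $\epsilon$.
\end{Thm}

\begin{proof}
We use the Frobenius formula \cite[Appendix A]{LZ04}. Let $H$ be a finite group with conjugacy classes $C_1,\dots,C_s$ and a central element $\zeta$. The number of solutions in $H$ of $\prod_i[a_i,b_i]\prod_jt_j=\zeta$ with $t_j\in C_j$ is
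\begin{equation}\label{E:Frob}
|H|^{2g-1}\prod_j|C_j|\sum_{\chi\in\Irr(H)}\frac{\prod_j\chi(C_j)}{\chi(1)^{2g-2+s}}\cdot\frac{\chi(\zeta^{-1})}{\chi(1)}.
\end{equation}

Let $C_j^{(m)}\subset K/K_m$ be the class of the image of $\tilde c_j$. Let $\mathcal X_m$ be the set of homomorphisms $\Gamma\to K/K_m$ that send each $t_j$ into $C_j^{(m)}$, and put
\[
P_m=|K/K_m|^{2g-1}\prod_j|C_j^{(m)}|.
\]
We use the same notation for $m=1$. By \eqref{E:Frob}, the right side of the theorem is $|\mathcal X_1|/P_1$.

Next apply \eqref{E:Frob} to $\Kt/K_m^*$, the classes of the $\tilde c_j$, and $\zeta\in\mu_n$. The class of $\tilde c_j$ maps bijectively onto $C_j^{(m)}$. Each $\psi\in\mathcal X_m$ with $\ob(\psi)=\zeta$ accounts for $n^{2g}$ solutions. Multiplying by $\epsilon(\zeta)$ and summing over $\zeta$ gives
\begin{equation}\label{E:twisted}
\frac1{P_m}\sum_{\psi\in\mathcal X_m}\epsilon(\ob(\psi))=\sum_{\rho\in\Irr_\epsilon(\Kt/K_m^*)}\frac{\prod_j\chi_\rho(\tilde c_j)}{\chi_\rho(1)^{2g-2+s}}.
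\end{equation}

By Schur--Zassenhaus, $\mathcal X_m$ is the set of all lifts of elements of $\mathcal X_1$. By genericity and \eqref{E:lifts}, each element of $\mathcal X_1$ has $q^{(m-1)(\dim\Gbb+2d)}$ lifts, with $d$ as in \eqref{E:dim}.

Since $\tilde c_j$ has order prime to $p$, its centralizer in $K/K_m$ maps onto the centralizer of $c_j$ in $\Gbb(k)$, with kernel of order $q^{(m-1)\dim\g^{c_j}}$. It follows that $P_m=q^{(m-1)(\dim\Gbb+2d)}P_1$. Theorem \ref{T:lifting} now shows that the left side of \eqref{E:twisted} is $|n|^d|\mathcal X_1|/P_1$. By \eqref{E:flat} and \eqref{E:dim}, the right side of \eqref{E:twisted} is $|n|^d$ times the left side of the theorem.
\end{proof}

\subsection{Individual characters}

Call a semisimple $c\in\Gbb(k)$ \emph{regular} if $\dim\g^c$ is the rank of $\Gbb$. Suppose that $c'$ is a regular element of $\Tbb(k)$, and that $c''$ is a regular element of a maximal torus over $k$ of Coxeter type. Such elements exist once $q$ is large in terms of the root system.

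\begin{Lem}\label{L:pair}
Every tuple of semisimple elements that contains $c'$ and $c''$ is generic in every genus $g\geq1$.
\end{Lem}

\begin{proof}
Let $v\in\g$ be fixed by $\Gbb(k)$-conjugates of $c'$ and of $c''$. After conjugating, $v$ lies in $\operatorname{Lie}\Tbb=Y\otimes k$. It also lies in the Lie algebra of a $k$-torus $\mathbb S$ of Coxeter type. Both $\Tbb$ and $\mathbb S$ are maximal tori of the stabilizer of $v$. So $\mathbb S=h\Tbb h^{-1}$ for some $h\in\Gbb(\bar k)$ that fixes $v$.

Then $h^{-1}\operatorname{Frob}(h)$ fixes $v$ and represents a Coxeter element $w$. The determinant of $1-w$ on $Y$ is that of the Cartan matrix, which is prime to $p$ by \eqref{E:hyp}. So $v=0$.
\end{proof}

\begin{Cor}\label{C:characters}
There is a bijection $\pi\mapsto\rho$ from
\[
\{\pi\in\Irr(\Gbb(k)):\chi_\pi(c')\chi_\pi(c'')\neq0\}
\quad\text{to}\quad
\{\rho\in\Irr_\epsilon(\Kt):\chi_\rho(\tilde c')\chi_\rho(\tilde c'')\neq0\}
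\]
such that, for every semisimple $c\in\Gbb(k)$,
\[
\chi_\rho(\tilde c)=|n|^{-\frac12\dim\g^c}\,\chi_\pi(c).
\]
In particular $\Kt$ has a genuine irreducible representation of dimension $|n|^{-\frac12\dim\Gbb}$.
\end{Cor}

\begin{proof}
Fix $m$. Let $\chi$ be one of the functions $\chi_\pi$, or one of the functions $\chi^\flat_\rho$ with $\rho\in\Irr_\epsilon(\Kt/K_m^*)$. Attach to it the point
\[
v(\chi)=\Big(\chi(1)^{-2},\ \big(\chi(c)/\chi(1)\big)_c\Big),
\]
where $c$ runs over the semisimple classes. Since $\chi(1)>0$, this point determines $\chi$ on those classes. In particular it determines the weight $w(\chi)=\chi(c')\chi(c'')/\chi(1)^2$.

Apply Theorem \ref{T:Frobenius} to all $g\geq1$ and all tuples $(c',c'',c_3,\dots,c_s)$, as Lemma \ref{L:pair} allows. This gives
\[
\sum_\rho w(\chi^\flat_\rho)\,f(v(\chi_\rho^\flat))=\sum_\pi w(\chi_\pi)\,f(v(\chi_\pi))
\]
for every monomial $f$, and hence for every polynomial $f$. Both sums are finite, so we may choose $f$ to be $1$ at one of the points that occur and $0$ at the others. It follows that each point of nonzero weight occurs equally often on the two sides. This holds for all large $m$, which gives the bijection. The last assertion is the case where $\pi$ is trivial.
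\end{proof}

\end{document}
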